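# Exponentially Small Gap and Hysteresis in the Quantum Spherical $p$-Spin-Glass Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the quantum spherical $p$-spin glass at large but finite size $N$, without the replica trick. For every $p\ge3$, and every finite mixture of such interactions, we prove that the quantum paramagnet ends at a coupling where it coexists with a second phase, and that an energy barrier of order $N$ separates the two. The smallest spectral gap on a path through the transition is $e^{-\Theta(N)}$. Near the transition both phases survive for exponentially long times under the Schrödinger evolution, even when the coupling is swept back and forth. The barrier persists at low positive temperature. Hysteresis had been inferred from a numerical solution of the replica equations for $p=3$, and the small gap from instanton arguments.

## 1 Introduction

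Quantum fluctuations can destroy spin-glass order at zero temperature, and they need not do so gradually. Experiments on LiHo$_x$Y$_{1-x}$F$_4$ suggest an abrupt transition at the lowest temperatures [1]. Replica calculations give the same picture for Ising models with multi-spin interactions [2].

Cugliandolo, Grempel and da Silva Santos [3] examined this question in the spherical $p$-spin model. They solved the replica equations numerically for $p=3$ and found a first-order line between the paramagnetic (PM) and spin-glass (SG) phases. Both saddle points continue past the line, and from this they inferred hysteresis. The TAP approach supports their conclusion [4].

These calculations concern saddle points at $N=\infty$. They do not show that a state of the Hamiltonian is trapped, nor for how long. Jörg, Krzakala, Kurchan and Maggs [5] argued by an instanton calculation that the gap is exponentially small at all transitions of this kind. This is now a standard explanation for the failure of quantum annealing [6]. It has been proved for the quantum random energy model, the $p=\infty$ Ising case [7]. At finite $p$ there are rigorous results on the free energy and overlaps of Ising models [8], and numerical solutions of the spherical annealing dynamics at times of order one [9]. We know of no published proof of the barrier, the small gap or the hysteresis at finite $p$.

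In this paper we prove all three for the spherical model, for every $p\ge3$. The argument has three steps.

First, we show that *every* value of the order parameters that can be reached at subextensive energy cost comes from a solution of the mean-field equations.

Second, we show that the PM solution is isolated. The main task is to exclude a gapless end point of the PM branch. The exactly scale-invariant paramagnet is known to have a complex scaling dimension, which signals an instability [10]. We prove the instability without assuming scale invariance. The scheme of minimal solutions and stability inequalities is borrowed from semilinear elliptic equations [11].

Third, the values of the order parameters surrounding the paramagnet must then cost an extensive energy. We pass from this barrier to slow tunnelling in the spirit of quantum bottleneck theorems [12].

Section 2 defines the model and states the results. Section 3 treats the PM solution. Section 4 constructs the barrier, and Section 5 derives the gap and the real-time dynamics. Section 6 discusses what remains open. The mean-field equations are derived in the Appendix.

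## 2 The model

A particle moves on the sphere $|s|^2=N$ in $\mathbb R^N$ with Hamiltonian
$$H_J=K+JV,\qquad K=-\tfrac12\Delta ,\tag{2.1}$$
where $\Delta$ is the Laplace–Beltrami operator. The potential is a centered Gaussian field with
$$\mathbb E\,V(s)V(s')=N\xi(s\cdot s'/N),\qquad \xi(x)=\sum_{k=p}^{p'}a_kx^k,\quad a_k\ge0,\ a_p>0,\ p\ge3 .\tag{2.2}$$
The model of [3] has $\xi=x^p/2$ and $J=1/\Gamma$, with energies measured in units of $\Gamma$. We impose the constraint strictly, because a quadratic multiplier cannot confine $V$.

Let $E_0(J)$ be the ground-state energy and $\operatorname{gap}(J)$ the distance to the next level. If $\xi$ is even, the gap is taken among even wave functions, so parity doublets are not counted.

We write $V=\sqrt N\,\gamma\cdot v(s)$, where $\gamma$ is a standard Gaussian vector and $v(s)=\bigoplus_k\sqrt{a_k}N^{-k/2}s^{\otimes k}$. Thus $v(s)\cdot v(s')=\xi(s\cdot s'/N)$. Let $V_k$ be the part of $V$ of degree $k$ and put $\Lambda=\sum_k\sup_{|s|^2\le N}|V_k|/N$. By the usual net argument and Gaussian concentration, $\Lambda$ has bounded moments and $\Lambda\le C$ with overwhelming probability. On this event $|V|\le CN$ and $|\nabla V|\le C\sqrt N$ in the ball.

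Here $c,C$ are positive constants independent of $N$. *Overwhelming probability* means probability at least $1-e^{-cN}$ for large $N$.

### 2.1 Statement of the results

We call an even function *completely monotone* (CM) if it equals $\int e^{-x|\tau|}\nu(dx)$ for a finite positive measure $\nu$ on $(0,\infty)$. A tilde denotes the Fourier transform, and
$$\psi_\Sigma(\omega)=\int_{\mathbb R}(1-\cos\omega\tau)\,\Sigma(\tau)\,d\tau .$$
A *PM solution* is a CM function $Q$ with $Q(0)=1$ and
$$1/\tilde Q(\omega)=\omega^2+\mu+\psi_\Sigma(\omega),\qquad \Sigma=J^2\xi'(Q)\in L^1,\qquad\mu\ge0 .\tag{2.3}$$
This is the zero-temperature PM equation of [3], and $1/\mu$ is the susceptibility.

Section 3 shows that there is a smallest solution $Q_J$. It exists and depends continuously on $J$ in a maximal interval $[0,J_s]$, with $0<J_s<\infty$. Put
$$u_{\rm PM}(J)=J\int_{\mathbb R}\xi(Q_J)\,d\tau,\qquad e_{\rm PM}(J)=-\int_0^Ju_{\rm PM}(J')\,dJ'.$$

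**Theorem 1.** *For every $\bar J>J_s$ there are $c,C>0$ such that, with overwhelming probability,*
$$e^{-CN}\le\min_{0\le J\le\bar J}\operatorname{gap}(J)\le e^{-cN}.$$

We do not assume that $E_0/N$ converges, so the finer statement is made along subsequences.

**Theorem 2.** *Every sequence of sizes has a subsequence for which there are constants $0<J_0<J_c\le J_s$ and $\eta,\beta_0,c,C>0$ with the following properties. For $J\le J_c$, $E_0(J)/N\to e_{\rm PM}(J)$ in probability. For $J\in[J_0,J_c+\eta]$ the sphere splits into random sets $A_J$, $W_J$, $B_J$, and each statement below holds with overwhelming probability.*

*(a) Coexistence. For any fixed $\varepsilon>0$, both $A_{J_c}$ and $B_{J_c}$ support a state of energy at most $E_0(J_c)+\varepsilon N$.*

*(b) Barrier. The distance from $A_J$ to $B_J$ is at least $c\sqrt N$. Every state supported in $W_J$ has energy at least $E_0(J)+cN$.*

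*(c) Avoided crossing. For $\beta_0\le\beta\le\infty$ the Gibbs state gives $W_J$ weight at most $e^{-cN}$. Up to an exponentially small weight, it lies in $A_{J_0}$ at $J_0$ and in $B_{J_1}$ at a coupling $J_1$, which can be fixed arbitrarily close to $J_c$. At some $J\in[J_0,J_1]$ one has $\operatorname{gap}(J)\le e^{-cN}$.*

*(d) Hysteresis. Let $J(t)\in[J_c-\eta,J_c+\eta]$ be any piecewise smooth protocol, with total variation $\ell$. Start from a state supported in one of $A_{J_c}$, $B_{J_c}$, with energy at most $E_0(J(0))+\varepsilon N$. The probability of finding the particle in the other set at time $t$ is at most*
$$C(\varepsilon+\ell+te^{-cN}).$$

### 2.2 Order parameters and mean-field equations

We use two functions of position. The first is $u(s)=-V(s)/N$. The second detects glassy order. For $0<b\le1$ let
$$f(s)=\max_\rho\Big\{v(s)\cdot t_\rho-\frac{\operatorname{Tr}\rho H_J-E_0(J)}{bN}\Big\},\qquad t_\rho=\operatorname{Tr}\rho\,v ,\tag{2.4}$$
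where $\rho$ runs over density matrices. Thus $bNf(s)$ is the energy gained by a copy of the system that is weakly attracted to $s$.

On the ball, $|f|\le C$, and both functions are $C_b/\sqrt N$-Lipschitz in $\gamma$. When $\Lambda\le C$ they are $C/\sqrt N$-Lipschitz in $s$, and $f$ is $C/b$-Lipschitz in $J$. They are even if $\xi$ is even.

For a point $x=(u_0,f_0)$ define
$$G_x=\min\{1,\,|u-u_0|+|f-f_0|\},\qquad I_N(J,x)=\frac1N\,\mathbb E\big[\inf\operatorname{spec}(H_J+NG_x)-E_0(J)\big].$$
The functions $I_N$ and $\mathbb EE_0/N$ are locally Lipschitz in $(J,x,b)$, uniformly in $N$. We fix a subsequence along which they converge, to $I$ and $e$.

We call $x$ *accessible* at $J$ if $I(J,x)=0$. Accessible pairs $(J,x)$ form a closed set. Using the ground state of $H_J+NG_x$ as a trial state gives
$$e(J')\le e(J)-(J'-J)u_0\qquad\text{if $x$ is accessible at $J$.}\tag{2.5}$$

**Proposition 3.** *Let $(u_0,f_0)$ be accessible at $J>0$. There are $q\in[0,1)$, $\mu\ge0$ and a CM function $g$ with $g(0)=1-q$, such that $\sigma=J^2[\xi'(q+g)-\xi'(q)]$ is integrable and*
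$$1/\tilde g=\omega^2+\mu+\psi_\sigma,\qquad u_0\ge J\int[\xi(q+g)-\xi(q)],\qquad f_0\ge\xi(q).\tag{2.6}$$
*Moreover,*
$$q>0\ \Longrightarrow\ \mu+J^2q^{p-2}\int g\le CJq^{p/2-1},\tag{2.7}$$
$$q=0\ \Longrightarrow\ u_0=J\int\xi(g)\quad\text{and}\quad f_0\le C_Jb^{1/6}.\tag{2.8}$$
*The constant $C$ depends only on $\xi$. The constant $C_J$ is independent of $b$ and locally bounded in $J>0$.*

The number $q$ is the Edwards–Anderson parameter. The proof is in the Appendix.

## 3 The paramagnetic solution

### 3.1 Decay in imaginary time

For a single exponential $e^{-x|\tau|}$, the Fourier transform is $2x/(x^2+\omega^2)$ and $\psi=2\omega^2/[x(x^2+\omega^2)]$. By superposition,
$$\tilde g(1/\tau)\ge c\tau^2|g'(\tau)|,\qquad\psi_\sigma(1/\tau)\ge c\tau^2|\sigma'(\tau)| .$$
The first equation in (2.6) implies $\tilde g\,\psi_\sigma\le1$. Since $|\sigma'|\ge cJ^2g^{p-2}|g'|$, we get $Jg^{p/2-1}|g'|\le C\tau^{-2}$. Integrating from $\tau$ to infinity gives
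$$g(\tau)\le C(J|\tau|)^{-2/p}.\tag{3.1}$$

This applies in particular to PM solutions. They also satisfy $\tilde Q\le\omega^{-2}$, hence $Q(\tau)\ge1-|\tau|/2$. There is therefore no PM solution at large $J$.

If $q>0$, we combine $\sigma\le CJ^2(q^{p-2}g+g^{p-1})$ with (2.7) and (3.1) to obtain
$$1/\tilde g(\omega)\le\omega^2+CJq^{p/2-1}+CJ^{2/p}|\omega|^{1-2/p}.\tag{3.2}$$
A glass with small $q$ thus has a large susceptibility.

### 3.2 The minimal solution

Call an integrable CM kernel $\Sigma$ *admissible* if $\int(\omega^2+\psi_\Sigma)^{-1}d\omega\ge2\pi$. Then there is a unique $\mu\ge0$ for which $\tilde Q=(\omega^2+\mu+\psi_\Sigma)^{-1}$ gives $Q(0)=1$. We write $Q=T(\Sigma)$.

The denominator is a complete Bernstein function of $\omega^2$, so its reciprocal is a Stieltjes function [13, Theorem 7.3]. In other words, $T(\Sigma)$ is CM.

When $\mu>0$, differentiation at fixed $Q(0)$ gives $\delta Q=M\delta\Sigma$, where
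$$M(\tau,\tau')=\Big(\int\tilde Q^2\frac{d\omega}{2\pi}\Big)\operatorname{Cov}(\cos\omega\tau,\cos\omega\tau')\tag{3.3}$$
and $\omega$ has probability density proportional to $\tilde Q^2$.

*This kernel is strictly positive for $\tau,\tau'\neq0$.* Indeed, $\tilde Q^2$ is completely monotone in $\omega^2$, so the density is a mixture of centered Gaussians. At fixed variance $y$ the covariance equals $e^{-y(\tau^2+\tau'^2)/2}(\cosh y\tau\tau'-1)>0$. The two conditional means both decrease with $y$, so their covariance is nonnegative.

Suppose that $\Sigma_0\le\Sigma_1$ are distinct and $\Sigma_1$ is admissible. Then $\Sigma_0$ is admissible with a strictly larger $\mu$. Integrating (3.3) along the segment between them gives $T(\Sigma_0)\le T(\Sigma_1)$.

Now iterate $Q\mapsto T(J^2\xi'(Q))$ from $Q=0$. The iterates increase, and they stay below any PM solution at any coupling $J'\ge J$. If such a solution exists, they converge to the smallest solution $Q_J$, which increases with $J$.

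By (3.1) and dominated convergence, $Q_J$ is left-continuous, and an increasing limit of minimal solutions is a minimal solution. At small $J$ the iteration is a contraction in the Sobolev space $H^1(\mathbb R)$ near $Q_0=e^{-|\tau|/2}$. This establishes the interval $[0,J_s]$ of Section 2.1. The strict comparison gives $\mu>0$ for $J<J_s$.

### 3.3 Stability

Let $0<J\le J_s$ and assume $\mu>0$. Near $(Q_J,J)$ the iteration map is analytic on the even part of $H^1(\mathbb R)$. Its derivative in $Q$ is
$$\mathcal K=Mw,\qquad w=J^2\xi''(Q_J).$$
This operator is compact because $w$ vanishes at infinity. Its nonzero spectrum is that of the symmetric operator $w^{1/2}Mw^{1/2}$. By the Perron–Frobenius theorem its top eigenvalue $r$ is simple, with a positive left eigenvector.

Take $J_n\uparrow J$ and subtract the equations for $Q_J$ and $Q_{J_n}$. Divide by $\|Q_J-Q_{J_n}\|+J-J_n$. By compactness a subsequence converges to
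$$h=\mathcal Kh+a\,M\xi'(Q_J),\qquad h\ge0,\quad h\ne0,\quad a\ge0 .$$
Pairing with the left eigenvector gives $r\le1$.

In frequency space $M=\tilde Q\Pi\tilde Q$, where $\Pi$ projects orthogonally to $\tilde Q$. Hence $r\le1$ says that
$$\int_0^\infty wh^2\,d\tau\le\frac1{2\pi}\int_0^\infty\phi^2\,d\omega\quad\text{if}\quad h(\tau)=\frac1\pi\int_0^\infty\tilde Q\,\phi\cos\omega\tau\,d\omega,\quad h(0)=0.\tag{3.4}$$
Letting $J\uparrow J_s$ at fixed $h$, we obtain (3.4) also at $J_s$, whatever the value of $\mu$, for bounded $\phi$ with compact support in $(0,\infty)$.

### 3.4 The susceptibility at the end of the branch

**Proposition 4.** *At $J=J_s$ one has $\mu>0$.*

*Proof.* Suppose $\mu=0$, and write $Q=Q_{J_s}$ and $\psi=\psi_\Sigma$. For $0<\omega\le1$, the bound (3.1) and the monotonicity of $Q$ give $\tilde Q\le C\omega^{2/p-1}$ and $\psi\le C\omega^{1-2/p}$. By (2.3), $\tilde Q\asymp\omega^{2/p-1}$.

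Let $\alpha=-\omega\tilde Q'/\tilde Q$. Then
$$\alpha=\tilde Q\,(2\omega^2+\omega\psi'),\qquad2-\alpha=\tilde Q\,(2\psi-\omega\psi').$$
An integration by parts gives
$$2\epsilon\int_0^1\alpha\,\omega^{2\epsilon-1}d\omega\longrightarrow1-\frac2p\qquad(\epsilon\downarrow0).\tag{3.5}$$

We test (3.4) with $\phi=\omega^{\epsilon-1/2}$ on $[\omega_0,1]$, corrected so that $h(0)=0$, and let $\omega_0\downarrow0$ by Fatou's lemma. In each of the two cases below this produces a function $h$ with
$$2\epsilon\int_0^\infty wh^2\,d\tau\le\frac1{2\pi}+o(1).\tag{3.6}$$
We then show that the left side is larger.

*The case $p\ge4$.* Here $\int_0^1\tilde Q^2=\infty$. We correct $\phi$ by a multiple of $\tilde Q$ on $[\omega_1,\omega_0]$. As $\omega_1\downarrow0$, the norm of the correction vanishes and its contribution to $h$ tends to a constant. Thus (3.6) holds for
$$h(\tau)=\frac1\pi\int_0^1(1-\cos\omega\tau)\,\tilde Q\,\omega^{\epsilon-1/2}d\omega=\frac2\pi\,\tau^{3/2-\epsilon}\int x\,F(x\tau)\,\nu(dx),$$
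where $\nu$ is the measure representing $Q$ and
$$F(y)=\int_0^\tau\frac{(1-\cos t)\,t^{\epsilon-1/2}}{t^2+y^2}\,dt .$$

For $\tau=\infty$ and $\epsilon=0$, the inequality $1-\cos t\le t^2/2$ gives
$$F(y)\ge\frac{2\sqrt{2\pi}}3-\frac{\pi\sqrt y}{2\sqrt2}>1.67-1.12\sqrt y .$$
On $0\le y\le1.44$ the last bound persists for all large $\tau$ and small $\epsilon$. On that interval $e^y(1.67-1.12\sqrt y)>1.3$: its only interior minimum is about $1.42$, and its value at $y=1.44$ is about $1.38$.

The function $y^2F(y)$ increases. For $y\ge1.44$ we therefore have $F(y)\ge0.67/y^2\ge1.2\,e^{-y}$, because $e^y/y^2\ge e^2/4$. Consequently, for $\tau\ge\tau_0$ and small $\epsilon$,
$$h(\tau)\ge\frac{2.4}\pi\,\tau^{3/2-\epsilon}|Q'(\tau)| .\tag{3.7}$$

We next show that, for small $\epsilon$,
$$\int_0^\infty|\Sigma'|\,\tau^{3/2-\epsilon}(1-\cos\omega\tau)\,d\tau\ge0.7\,\omega^{\epsilon-1/2}(2\psi-\omega\psi').\tag{3.8}$$
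Both sides are linear in $\Sigma$, so take $\Sigma=e^{-x|\tau|}$. Put $\tan\theta=\omega/x$ and $a=5/2-\epsilon$. Then $2\psi-\omega\psi'=4x^{-1}\sin^4\theta$. The left side of (3.8), divided by $\omega^{\epsilon-1/2}(2\psi-\omega\psi')$, equals
$$\frac{\Gamma(a)}4\cdot\frac{\tan^{a-2}\theta\,(1-\cos^a\theta\cos a\theta)}{\sin^4\theta}.$$

- For $\theta\le\pi/4$, the bracket is at least $2\sin^2\theta$, and the second factor exceeds $3$.
- For $\theta\ge\pi/4$, the bracket is at least $1$. The minimum of $\tan^{a-2}\theta/\sin^4\theta$ tends to $7^{1/4}(8/7)^2>2.12$ as $\epsilon\to0$.

Since $\Gamma(5/2)/4>0.332$, this proves (3.8).

Finally, $w|Q'|=|\Sigma'|$. Apply (3.7) to one factor of $h$ and insert the definition of the other. The interval $\tau<\tau_0$ contributes $O(\epsilon)$. By (3.8) and (3.5),
$$2\epsilon\int_0^\infty wh^2\ge\frac{1.68}{\pi^2}\,2\epsilon\int_0^1(2-\alpha)\,\omega^{2\epsilon-1}d\omega-O(\epsilon)\longrightarrow\frac{1.68}{\pi^2}\Big(1+\frac2p\Big).$$
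This contradicts (3.6), since $1.68>\pi/2$.

*The case $p=3$.* Now $\int_0^1\tilde Q\,\omega^{-1/2}d\omega<\infty$, so a bounded correction on $[1,2]$ suffices. Up to a function bounded in $L^2$, the resulting $h$ has Fourier transform $|\omega|^{\epsilon-1/2}\tilde Q$. Thus (3.6) holds for
$$h=c_\epsilon|\tau|^{-1/2-\epsilon}*Q,\qquad c_\epsilon\to(2\pi)^{-1/2}.$$
Pair the points $\pm t$ in the convolution and use convexity. This gives $h\ge2c_\epsilon\tau^{1/2-\epsilon}(Q_-+Q_+)$, where
$$Q_-(\tau)=\int_0^1Q(t\tau)\,dt,\qquad Q_+(\tau)=\int_1^\infty Q(t\tau)\,t^{-1/2-\epsilon}dt .$$

For a single exponential, with $y=x\tau$, one has $Q_-\ge(1+y/2)Q$ and $Q_+\ge Q/(y+\frac12+\epsilon)$. Hence $Q_-/2+Q_+\ge(11/8-\epsilon/4)Q$, and this extends to mixtures by linearity. It follows that $(Q_-+Q_+)^2\ge(11/4-\epsilon/2)\,QQ_-$. Since $wQ\ge2\Sigma$,
$$\int_0^\infty wh^2\ge\Big(\frac{11}\pi-o(1)\Big)Y,\qquad Y=\int_0^\infty\tau^{1-2\epsilon}\,\Sigma\,Q_-\,d\tau .\tag{3.9}$$

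The quantity $Y$ is bilinear in $(Q,\Sigma)$. For $Q=e^{-x|\tau|}$ and $\Sigma=e^{-y|\tau|}$, Jensen's inequality gives $Y\ge(y/2)^{2\epsilon}/[y(x+y)]$. For the same pair, the inequality $2x(x+y)/(x^2+\omega^2)\le1+\sqrt{1+y^2/\omega^2}$ gives
$$\int_0^\infty\tilde Q\,\psi'\,\omega^{2\epsilon}d\omega\le\frac{y^{2\epsilon}}{y(x+y)}\int_0^\infty\frac{4(t+\sqrt{1+t^2})\,t^{2\epsilon}}{(1+t^2)^2}\,dt\le(6+o(1))\,Y .$$
The outer inequality extends to mixtures. By (3.5), $\liminf2\epsilon Y\ge1/18$. The left side of (3.6) is then at least $11/(18\pi)-o(1)$, which is again a contradiction. ∎

### 3.5 Local uniqueness

**Corollary 5.** *Let $0\le J_*\le J_s$. If $Q$ is a PM solution at $J\ge J_*$, and $(Q,J)$ is close enough to $(Q_{J_*},J_*)$ in $H^1\times\mathbb R$, then $J\le J_s$ and $Q=Q_J$.*

*Proof.* For $J_*=0$ this is the contraction property. For $J_*>0$, Section 3.3 applies by Proposition 4.

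If $r<1$, then $1-\mathcal K$ is invertible. If $r=1$, its kernel is one-dimensional. The $J$-derivative $2JM\xi'(Q_{J_*})$ then lies outside its range, because it pairs positively with the left eigenvector. In both cases the nearby fixed points form one analytic curve $(Q(t),J(t))$, with $J(0)=J_*$.

The curve contains the minimal solutions just below $J_*$. So $J(t)$ is not constant, which settles the case $J=J_*$.

If there are solutions with $J>J_*$ arbitrarily close, then $J(t)-J_*$ takes both signs. Being analytic, $J(t)$ is strictly monotone near $0$. The minimal solutions at couplings in $[J_*,J]$ lie between $Q_{J_*}$ and $Q$, so they belong to the curve. They are therefore continuous, and the last one is $Q$. ∎

## 4 The energy barrier

### 4.1 Inaccessible regions

Fix $b$, and let $\mathcal C$ be a compact set of pairs $(J,x)$, none of them accessible. Then $I\ge5c_1>0$ on $\mathcal C$. Gaussian concentration on a finite net shows that, with overwhelming probability, $H_J+NG_x\ge E_0(J)+4c_1N$ throughout $\mathcal C$.

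Take a smooth partition of unity in the $(u,f)$ plane, so fine that $G_x\le c_1$ on any cell containing $x$. The IMS localization error is $O(1/N)$. Hence every normalized state supported in
$$\Omega=\{s:(J,u(s),f(s))\in\mathcal C\}$$
satisfies
$$\langle H_J\rangle\ge E_0(J)+2c_1N .\tag{4.1}$$
In particular, every $J$ has an accessible point, since $\Omega$ cannot be the whole sphere.

**Lemma 6.** *Assume $\Lambda\le C$ and that (4.1) holds on a set $\Omega$. Let $P$ project on energies at most $E_0+c_1N$. If $\Omega'$ is at distance at least $c\sqrt N$ from the complement of $\Omega$, then $\|1_{\Omega'}P\|\le e^{-c'N}$.*

*Proof.* For $t>0$ we have $\|1_{\Omega'}P\|\le e^{tc_1N}\|1_{\Omega'}e^{-t(H_J-E_0)}\|$. In the Feynman–Kac formula, the paths that stay in $\Omega$ contribute an operator of norm at most $e^{-2tc_1N}$.

For small fixed $t$, Brownian motion on the sphere travels a distance $c\sqrt N$ with probability at most $e^{-c_2N/t}$. By the Cauchy–Schwarz inequality, the remaining paths contribute at most $e^{CtN-c_2N/2t}$. Choose $t$ small. ∎

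### 4.2 Weak coupling

At small $J$, the bound (3.2) would give $g(0)>1$. So every accessible point has $q=0$. By (3.1), $\|\Sigma\|_1\le CJ$, and the solution is close to $Q_0$. Corollary 5 identifies it with $Q_J$, and (2.8) gives $u_0=u_{\rm PM}(J)$.

Fix $J_0>0$ so that this holds for $J\le2J_0$. By (2.5), $e=e_{\rm PM}$ on $[0,2J_0]$. Let $J_e$ be the largest $J\le J_s$ such that $e=e_{\rm PM}$ on $[0,J]$. We measure the distance to the paramagnet by
$$d_J(u,f)=|u-u_{\rm PM}(\min\{J,J_e\})|+|f| .$$

### 4.3 Isolation of the paramagnet

**Proposition 7.** *There are $\delta,\eta>0$, independent of $b$, with the following property. If $J\in[J_0,J_e+\eta]$ and an accessible point has $d_J\le3\delta$, then $J\le J_s$, and its solution in Proposition 3 has $q=0$ and $g=Q_J$.*

*Proof.* Otherwise there are counterexamples with $J_n\to J_*\le J_e$, $u_n\to u_{\rm PM}(J_*)$ and $f_n\to0$. By (2.6), $q_n\to0$.

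The functions $g_n$ are equicontinuous and decay uniformly, by (3.1). Along a subsequence they converge to a CM function $Q$ with $Q(0)=1$. Since $g_n$ and $\sigma_n$ are monotone, their transforms converge at every $\omega\ne0$. Thus $1/\tilde Q=\omega^2+z-\tilde\Sigma$ for some $z$, and positivity gives $z\ge\tilde\Sigma(0)$. So $Q$ is a PM solution at $J_*$.

Fatou's lemma and (2.6) give $J_*\int\xi(Q)\le u_{\rm PM}(J_*)$. By minimality, $Q=Q_{J_*}$.

If $q_n>0$ infinitely often, (3.2) gives $1/\tilde Q\le\omega^2+C|\omega|^{1-2/p}$. This contradicts Proposition 4. So $q_n=0$ eventually. The kernels then converge in $L^1$ by (3.1), and $g_n\to Q_{J_*}$ in $H^1$.

If $J_n<J_e$, then (2.5) forces $u_n=u_{\rm PM}(J_n)$, and $g_n=Q_{J_n}$ by (2.8) and minimality. If $J_n\ge J_e$, Corollary 5 gives the same conclusion. Neither case is a counterexample. ∎

Now fix $b$ so that $C_Jb^{1/6}<\delta/2$ on $[J_0,J_e+\eta]$. Decrease $\eta$ so that $u_{\rm PM}$ varies by less than $\delta/2$ on $[J_e,J_e+\eta]\cap[0,J_s]$. By Proposition 7 and (2.8),
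$$\text{no point with }\delta\le d_J\le3\delta\text{ is accessible for }J\in[J_0,J_e+\eta].\tag{4.2}$$

Regard $d_J$ as a function on the sphere and put
$$A_J=\{d_J\le\tfrac32\delta\},\qquad W_J=\{\tfrac32\delta<d_J<\tfrac52\delta\},\qquad B_J=\{d_J\ge\tfrac52\delta\}.$$
Part (b) of Theorem 2 follows from (4.1), (4.2) and the Lipschitz bound on $d_J$. Lemma 6 gives, uniformly in $J$,
$$\|1_{W_J}P\|\le e^{-cN}.\tag{4.3}$$

### 4.4 The transition point

Let $J_c$ be the infimum of the couplings in $[J_0,J_e+\eta]$ at which no point with $d_J\le3\delta$ is accessible. Section 4.2 gives $J_c\ge2J_0$.

We also have $J_c\le J_e$. Otherwise Proposition 7 and (2.5) would give $e'=-u_{\rm PM}$ almost everywhere on an interval beyond $J_e$ and inside $[0,J_s]$. This contradicts the definition of $J_e$.

Approach $J_c$ from below, and from above along the couplings in its definition. Since accessibility is a closed condition, $J_c$ has one accessible point with $d_{J_c}<\delta$ and another with $d_{J_c}>3\delta$. Cutting off the corresponding ground states of $H_{J_c}+NG_x$ proves part (a).

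The second point is either glassy ($q>0$) or has $u_0\ge u_{\rm PM}(J_c)+2\delta$. In the latter case $e$ has a kink at $J_c$, by (2.5).

## 5 The gap and the real-time dynamics

### 5.1 The avoided crossing

At $J_0$ the region $d_J\ge\delta$ is inaccessible. At suitable $J_1$, arbitrarily close to $J_c$, the region $d_J\le3\delta$ is inaccessible. By Lemma 6, the range of $P$ is concentrated in $A_{J_0}$ in the first case and in $B_{J_1}$ in the second.

Since $\operatorname{Tr}e^{-K}\le e^{CN}$, the Gibbs weight of $1-P$ is at most $e^{CN-(\beta-1)c_1N}$. With (4.3), this proves the statements on Gibbs states in part (c).

Let $\zeta_J$ equal $1$ on $A_J$ and $0$ on $B_J$, and let it be linear in $d_J$ on $W_J$. Its mean in the ground state $\Psi_J$ is continuous in $J$, so it equals $1/2$ somewhere in $[J_0,J_1]$. At that coupling $(\zeta_J-\frac12)\Psi_J$ is orthogonal to $\Psi_J$, and it is even if $\xi$ is even. By (4.3),
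$$\operatorname{gap}(J)\le\frac{\int|\nabla\zeta_J|^2\Psi_J^2}{2\int(\zeta_J-\frac12)^2\Psi_J^2}\le e^{-cN}.$$
This completes part (c).

It also gives the upper bound in Theorem 1 along the full sequence. If that bound failed, there would be sizes $N_k\to\infty$ at which the minimal gap exceeds $e^{-N_k/k}$ with probability greater than $e^{-N_k/k}$. No subsequence of these could satisfy Theorem 2.

For the lower bound, the kernel of $e^{-K}$ relative to the uniform probability lies between $e^{-CN}$ and $e^{CN}$. This is the standard heat-kernel bound for nonnegative curvature and diameter $\pi\sqrt N$. The same then holds for $e^{-H_J}$. Hopf's inequality [14] states that a kernel with values in $[k_-,k_+]$, $k_->0$, has second eigenvalue at most $(k_+-k_-)/(k_++k_-)$ times the first. Hence $\operatorname{gap}(J)\ge e^{-CN}$.

### 5.2 Hysteresis

Fix $\zeta=\zeta_{J_c}$. After decreasing $\eta$ and $c_1$, the bounds (4.1) and (4.3) for the sets defined at $J_c$ hold for every $H_J$ with $|J-J_c|\le\eta$.

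For $\Psi,\Psi'$ in the range of $P$,
$$\langle\Psi',[H_J,\zeta]\Psi\rangle=\tfrac12\int\nabla\zeta\cdot(\Psi\nabla\bar\Psi'-\bar\Psi'\nabla\Psi).$$
Here $|\nabla\zeta|\le C/\sqrt N$, $\nabla\zeta$ is supported in $W_{J_c}$, and $\|\nabla\Psi\|\le C\sqrt N\|\Psi\|$. Thus $\|P[H_J,\zeta]P\|\le Ce^{-cN}$.

Choose a smooth function $0\le\varphi\le1$, equal to $1$ on $[0,c_1/2]$ and supported in $[-c_1,c_1]$. Put
$$\Phi_J=\varphi\big((H_J-E_0(J))/N\big),\qquad O_J=\Phi_J\,\zeta\,\Phi_J .$$
Then $\|[H_J,O_J]\|\le Ce^{-cN}$. The Fourier representation of $\varphi$ and Duhamel's formula give $\|\partial_JO_J\|\le C$. Along the protocol, $\langle O_J\rangle$ therefore changes by at most $C(\ell+te^{-cN})$.

For an initial state in $A_{J_c}$, Markov's inequality gives $1-\langle O_J\rangle\le C\varepsilon$. At any time,
$$\langle1-\zeta\rangle\le2\langle\Phi_J(1-\zeta)\Phi_J\rangle+2\langle(1-\Phi_J)^2\rangle\le2(1-\langle O_J\rangle).$$
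This bounds the probability of $B_{J_c}$. Exchanging $\zeta$ and $1-\zeta$ treats the other initial condition, and part (d) follows.

## 6 Conclusions and discussion

We have shown that the hysteresis anticipated in [3] is a property of the Hamiltonian for every $p\ge3$, with a lifetime exponential in $N$. We have also proved, for this family of models, the exponentially small gap predicted in [5]. By parts (c) and (d) of Theorem 2, a short sweep across $J_c$ of subexponential duration leaves the system in the paramagnet although the ground state has moved elsewhere.

Several questions remain open. We have not computed $J_c$ or the exponent of the gap, and we have not shown that $J_c$ is independent of the subsequence. We have not identified the competing phase with the one-step replica-symmetry-breaking solution of [3]. Our argument allows it to be a second paramagnet, in which case the energy has a kink. It also does not exclude an accidental equality of the slopes of the PM and SG energies. Theorem 1 is unaffected by these alternatives. The tricritical region lies outside our low-temperature analysis.

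## Appendix

We prove Proposition 3. The idea is to hold the system at the accessible point with a force too weak to change the mean-field equations. Limits are taken along subsequences, first $N\to\infty$ and then $\beta\to\infty$.

### A.1 An auxiliary system

Let $\lambda=\beta^{-3/4}$ and $\varrho=|s|^2/N$. Extend $G=G_x$ to $\mathbb R^N$ by projecting onto the ball. On $L^2(\mathbb R^N)$ consider
$$H'=-\tfrac12\Delta_{\mathbb R^N}+NU(\varrho)+JV+\lambda NG,\qquad U(\varrho)=\kappa(\varrho-1)^{2p'} .$$
Brackets denote its Gibbs state, or its periodic path measure, at inverse temperature $\beta\ge2$.

On the event $\Lambda\le C$ we have $\operatorname{Tr}e^{-H'}\le e^{CN}$, uniformly in $\kappa\ge1$. Convexity of the log partition function between $\beta/2$ and $\beta$ gives
$$\langle H'\rangle\le\inf\operatorname{spec}H'+CN/\beta .\tag{A.1}$$
A trial state with a radial profile of unit width gives
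$$\inf\operatorname{spec}H'\le\inf\operatorname{spec}(H_J+NG)+N/8+o(N).$$
Hardy's inequality gives $-\frac12\Delta_{\mathbb R^N}\ge K/\varrho+(N-2)^2/(8N\varrho)$.

It follows that $\langle U\rangle\le C$, so $\varrho\to1$ as $\kappa\to\infty$. Let $\rho$ be the angular state conditioned on $|\varrho-1|\le\kappa^{-1/(4p')}$. Choose $\kappa=\kappa(\beta)$ large. The three bounds and accessibility give, as $N\to\infty$,
$$\frac1N\,\mathbb E[\operatorname{Tr}\rho H_J-E_0]+\lambda\,\mathbb E\langle G\rangle\le\frac C\beta .\tag{A.2}$$
Since $\lambda\beta\to\infty$, the pair $(u,f)$ converges in probability to $(u_0,f_0)$.

### A.2 The overlaps

The path measure of any confining Schrödinger operator $H$ has three standard properties (compare [15]). For a real function $F$ of position, put $F_\omega=\beta^{-1}\int_0^\beta e^{i\omega\tau}F(s(\tau))\,d\tau$.

1. $\langle e^{F(s(\tau))-F(s(0))}\rangle\le\exp(\tau\|\nabla F\|_\infty^2/2)$.
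2. $\langle|F_\omega|^2\rangle\le\langle|\nabla F|^2\rangle/(\beta\omega^2)$ at nonzero Matsubara frequencies.
3. $\langle F(s(\tau))F(s(0))\rangle-\langle F\rangle^2$ is a positive mixture of the functions $\cosh x(\beta/2-\tau)$.

For the first, $e^FHe^{-F}$ equals $H-|\nabla F|^2/2$ plus an antisymmetric operator. The Trotter formula and Hölder's inequality for traces then give the bound. The other two follow from the spectral decomposition and $[F,[H,F]]=|\nabla F|^2$.

At fixed $\beta$ and $\kappa$, all moments of $\varrho(\tau)$ are bounded in $N$. Comparing the partition functions with $U$ and $U/2$ controls the time average, and property 1 controls the oscillation. This justifies the limits of polynomial observables below.

Apply property 2 to the overlap with a fixed second path. It shows that $s^1(\tau)\cdot s^2(\tau')/N$ becomes independent of both times, as in the ansatz of Bray and Moore [16]. We call the limit $R$.

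To control the self-overlap, we attach oscillators $y^j\in\mathbb R^N$, $j\ge1$, with Hamiltonians
$$-\tfrac12\Delta+\tfrac12j^2|y^j|^2-\sqrt{t_j}\,s\cdot y^j,\qquad t_j=2^{-j}N^{-1/4}w_j,\quad w_j\in[1,2].$$
Integrating them out multiplies the path weight by
$$\exp\Big(\frac{N\beta}2\sum_jt_jX_j\Big),\qquad X_j=\frac1N\sum_\omega\frac{|s_\omega|^2}{\omega^2+j^2}.$$
Properties 1–3 persist, by approximation with finitely many oscillators. Apart from their free contribution, the oscillators change the log partition function by $o(N)$, also when $H'$ is replaced by $H'/2$. Hence (A.1) and (A.2) persist up to negligible errors.

The log partition function is convex in $w_j$, and its disorder fluctuations are $O(\sqrt N)=o(N^{3/4})$. The usual perturbation argument [17, Section 3.2] gives a choice of the $w_j$ for which every $X_j$ concentrates on a deterministic value.

Fix a Matsubara frequency $\nu\ne0$ and put $A_\omega=s_\omega\cdot s_{\nu-\omega}/N$. By property 2 this sequence is tight in $\ell^1$. Apply the same property to $F=s\cdot y^j/N$ and condition on $s$. The result is
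$$\mathbb E\Big\langle\Big|\sum_\omega\frac{A_\omega}{\omega^2+j^2}\Big|^2\Big\rangle\le\frac C{Nt_j}\longrightarrow0 .$$

In any limit, $\sum_\omega A_\omega/(\omega^2+\mathsf z^2)$ is bounded and analytic for $\operatorname{Re}\mathsf z\ge1$ and vanishes at the positive integers. By Blaschke's condition it vanishes identically. Its poles give $A_{-\omega}=-A_\omega$. Together with $A_\omega=A_{\nu-\omega}$, this gives $A_{\omega+\nu}=-A_\omega$, and summability forces $A=0$. This is a form of the absence of equilibrium time crystals [18].

Thus $s(\tau)\cdot s(\tau')/N$ converges to a deterministic function $Q_\beta(\tau-\tau')$. By property 3, its derivatives alternate in sign on $(0,\beta/2)$. Put $q_\beta=Q_\beta(\beta/2)$ and $\bar q=\beta^{-1}\int_0^\beta Q_\beta$. Property 3, applied to monomials, also gives
$$\mathbb E\langle R^k\rangle\le q_\beta^k\le\bar q^{\,k}.\tag{A.3}$$

### A.3 The equation of motion

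Let $\bar v$ and $\bar s$ be the time averages of $v(s(\tau))$ and $s(\tau)$. For a vector function $X$ of the path, Gaussian integration by parts gives
$$N^{-1/2}\,\mathbb E\langle\gamma\cdot X\rangle=-\beta J\,\mathbb E\langle(X-\langle X\rangle)\cdot\bar v\rangle+O\Big(\lambda\beta\,\big[\mathbb E\langle|X-\langle X\rangle|^2\rangle\big]^{1/2}\Big).\tag{A.4}$$
The error comes from $|\nabla_\gamma G|\le C_b/\sqrt N$. Define
$$D=\int_0^\beta\xi(Q_\beta)\,d\tau-\beta\,\mathbb E\langle\xi(R)\rangle .$$
We use (A.4) three times.

*First*, take $X=\bar v$, whose variance is $D/\beta$. Then $-\mathbb E\langle V\rangle/N=JD+O(\beta^{-1/4}\sqrt D)$. So $D$ is bounded and
$$JD\to u_0 .\tag{A.5}$$

*Second*, take $X=v(\bar s)$. Its variance is $\xi(\bar q)-\mathbb E\langle\xi(R)\rangle\le D/\beta$. By homogeneity, $|V(\bar s)|/N$ is at most $C\Lambda\bar q^{\,p/2}$ in the limit. Hence
$$J\beta\,[\xi(\bar q)-\mathbb E\langle\xi(R)\rangle]\le C\bar q^{\,p/2}+o(1).\tag{A.6}$$
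With $\chi_\beta=\beta(\bar q-q_\beta)$, inequality (A.3) then gives
$$J\bar q^{\,p-1}\chi_\beta\le C\bar q^{\,p/2}+o(1).\tag{A.7}$$

*Third*, take $X=\beta^{-1}\int_0^\beta(s(t+\tau)\cdot\nabla)v(s(t))\,dt$. By Hölder's inequality and (A.3), its variance is at most
$$\sum_kk^2a_k\Big(\beta^{-1}\int_0^\beta Q_\beta^k-\mathbb E\langle R^k\rangle\Big)\le p'^2D/\beta .$$
Its covariance with $\bar v$ is $\beta^{-1}(\xi'(Q_\beta)*Q_\beta)(\tau)-\mathbb E\langle R\xi'(R)\rangle$.

Integration by parts in the path measure gives
$$-Q_\beta''(\tau)+N^{-1}\mathbb E\langle s(\tau)\cdot\nabla\mathcal U(s(0))\rangle=\delta(\tau),$$
where $\mathcal U$ is the total potential. The oscillators contribute nothing in the limit, and $G$ contributes $O(\lambda)$. With $z=2U'(Q_\beta(0))$ and $\sigma_\beta=J^2[\xi'(Q_\beta)-\xi'(q_\beta)]$, we obtain
$$-Q_\beta''+zQ_\beta-\sigma_\beta*Q_\beta=\delta+m+O(\beta^{-1/4}),\tag{A.8}$$
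uniformly in $\tau$. The constant is $m=J^2\beta[\xi'(q_\beta)\bar q-\mathbb E\langle R\xi'(R)\rangle]$. By (A.3) and (A.6),
$$0\le m\le CJ\bar q^{\,p/2}+o(1).$$

### A.4 The zero-temperature limit

Property 2 gives $Q_\beta(0)-Q_\beta(\tau)\le|\tau|/2$. Hence $Q_\beta\to q+g$ locally uniformly, with $g$ CM and $q+g(0)=1$. Since $\int[\xi(Q_\beta)-\xi(q_\beta)]\le D$ is bounded, both $q_\beta$ and $\bar q$ tend to $q$. Fatou's lemma and (A.5) give the bound on $u_0$ in (2.6).

By monotonicity, the transforms of $Q_\beta$ and $\sigma_\beta$ converge to $\tilde g$ and $\tilde\sigma$, locally uniformly away from $\omega=0$. Test (A.8) with functions whose transforms are smooth and compactly supported away from $0$. If $g\ne0$, then $z$ converges and $1/\tilde g=\omega^2+z-\tilde\sigma$. Positivity as $\omega\to0$ gives $\mu=z-\int\sigma\ge0$. If $g=0$, the same test forces $z\to+\infty$.

*Suppose $q>0$.* Averaging (A.8) over $\tau$ gives
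$$z-\int\sigma_\beta\le CJq^{p/2-1}+o(1).$$
The times $L<|\tau|<\beta/2$ contribute at most $J^2\xi''(Q_\beta(L))\chi_\beta$ to $\int\sigma_\beta$. By (A.7), $z$ is bounded above, which excludes $g=0$. Letting $\beta\to\infty$ and then $L\to\infty$, and using (A.7) again, gives (2.7).

*Suppose $q=0$.* Test (A.8) with $\phi_L=L^{-1}\phi(\cdot/L)$, where $\phi$ is a smooth even probability density on $[-1,1]$. Since $m\ge0$ and $Q_\beta$ is monotone,
$$\frac12\int_{L<|\tau|<\beta/2}\sigma_\beta Q_\beta\le\int(z\phi_L-\phi_L'')\,Q_\beta+o(1).$$
The right side vanishes as $\beta\to\infty$ and then $L\to\infty$. Now $J^2[\xi(Q_\beta)-\xi(q_\beta)]\le\sigma_\beta Q_\beta$, and $\beta[\xi(q_\beta)-\mathbb E\langle\xi(R)\rangle]\to0$ by (A.3) and (A.6). Thus $D\to\int\xi(g)$, which is the equality in (2.8).

### A.5 The glass order parameter

Insert the state $\rho$ of (A.2) in (2.4) and average over $s$. This gives
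$$\mathbb E\langle f\rangle\ge\mathbb E\langle\xi(R)\rangle-o(1)\ge\xi(q_\beta)-D/\beta-o(1),$$
so $f_0\ge\xi(q)$.

For the upper bound, note that a maximizer in (2.4) has energy at most $E_0+CbN$. Let $\mathcal T$ be the set of vectors $t_\rho$ of all such states. We bound its size by adding independent disorder, a familiar device for near-maximizers of Gaussian fields [19].

Let $V'=\sqrt N\gamma'\cdot v$ be an independent copy of $V$. The operator $H_J+\sqrt b\,V'$ has the law of $H_{\sqrt{J^2+b}}$. Its mean ground-state energy is therefore at least $\mathbb EE_0(J)-C_JbN$. Using the states that define $\mathcal T$ as trial states, we obtain
$$\mathbb E\sup_{t\in\mathcal T}\gamma'\cdot t\le C_J\sqrt{bN}.$$
By the inequalities of Markov and Sudakov, with probability at least $1/2$ the set $\mathcal T$ has an $\epsilon$-net of at most $\exp(C_JbN/\epsilon^2)$ points.

For each net point $t$, the function $t\cdot v$, extended by projection onto the ball, is $C/\sqrt N$-Lipschitz. By property 1 and Jensen's inequality, its value at time $0$ exceeds its average over $[0,L]$ by more than $\epsilon$ with probability at most $e^{-c\epsilon^2N/L}$. Take $\epsilon$ to be a large multiple of $(bL)^{1/4}$. A union bound then shows that, with probability at least $1/2-o(1)$,
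$$f(s(0))\le C\,\Big|\frac1L\int_0^Lv(s(\tau))\,d\tau\Big|+C\epsilon+o(1).$$

Both sides converge in probability. If $q=0$, the squared norm tends to $L^{-2}\int_0^L\!\int_0^L\xi(g(\tau-\tau'))\,d\tau\,d\tau'\le u_0/(JL)$. The choice $L=b^{-1/3}$ gives $f_0\le C_Jb^{1/6}$. This completes the proof of Proposition 3. ∎
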